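\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Integrability of potentials of degree $-2$. Separation of variables
and the classification of polynomial potentials on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duval and Maciejewski proved that the variational equations along Darboux
points, of whatever order, never obstruct the integrability of a homogeneous
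potential of degree $-2$. Such a potential amounts to a potential on a sphere.
We obtain obstructions from a family of curves at complex infinity. In every
dimension, if an integrable rational potential on the sphere has a pole of
order $d\geqslant1$ at infinity, and $d\neq4$, then a sphero-conical variable
separates. As a consequence, a polynomial potential of degree $d\neq4$ is
integrable if and only if it is a function of one linear form or belongs to the
hierarchy of the Neumann problem. No bound is put on the degree of the first
integrals. For real potentials on $S^2$ the classification holds in all
degrees. On $S^3$ the degree four is a true exception.
\end{abstract}

\section{Presentation}

In the two papers \cite{DM1,DM2}, Duval and Maciejewski set out to decide the
integrability of homogeneous potentials by means of the higher variational
equations along Darboux points. The second paper treats the degrees
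$|k|\geqslant3$ at order two, and turns virtual Abelianity into Ostrowski
relations between Abelian integrals. The first one shows that for $k=-2$ this
programme can give nothing: the variational equations of all orders are then
virtually Abelian, whatever the potential. The present paper deals with this
degree.

A potential of degree $-2$ in $n+1$ variables has the form $r^{-2}V(q/r)$,
where $r=|q|$ and $V$ is a potential on the sphere $S^n$. For $n=1$ it is
always integrable, so we assume that $n\geqslant2$. Table~\ref{tab:list}
contains two classical families of integrable polynomial potentials on $S^n$.
In it $v$ is a vector, $A$ is a symmetric matrix, and the $U_j$ are defined on
the sphere by
\begin{equation}\label{eq:U}
 \frac1{\ip{(1+\lambda A)^{-1}x}{x}}=\sum_{j\geqslant0}\lambda^jU_j(x).
\end{equation}
Thus $U_1=\ip{Ax}{x}$ is the Neumann potential, and
$U_2=\ip{Ax}{x}^2-\ip{A^2x}{x}$.

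\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Line & Potential & Degree\\
\hline
1 & $V=f(\ip vx)$, with $f$ a polynomial & arbitrary\\
\hline
2 & $V=c_0+c_1U_1+\dots+c_mU_m$ & even\\
\hline
\end{tabular}
\caption{\label{tab:list}}
\end{table}

Our main results say that there are essentially no others. They are the
following.
\begin{itemize}
\item In every dimension, a polynomial potential of degree $d\neq4$ is
integrable if and only if it belongs to Table~\ref{tab:list}
(Theorem~\ref{th:poly}).
\item On $S^2$, the same is true of real polynomial potentials of every degree
(Theorem~\ref{th:four} and Corollary~\ref{cor:S2}).
\item In every dimension, if a rational potential with a pole of order
$d\geqslant1$ at infinity is integrable, and $d\neq4$, then a sphero-conical
variable separates. In particular there is a second first integral which is
quadratic in the momenta (Theorems~\ref{th:lead} and~\ref{th:sep}).
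\end{itemize}
The first integrals may be arbitrary rational functions. This includes all
smooth integrals which are polynomial in the momenta, when $V$ is a polynomial.
In the first and third statements the coefficients may be complex, so that
hyperbolic space is covered too. By Proposition~\ref{prop:hom}, all three
statements transfer to the homogeneous potentials $r^{-2}V(q/r)$.

Two cases are not settled here. For $d=4$, apart from real potentials on
$S^2$, we only prove a necessary condition, and an integrable potential outside
the table does exist on $S^3$. Rational potentials without a pole at infinity,
such as those of Calogero--Moser type, are outside the scope of the method.

The idea is to abandon the Darboux points. Near the points at infinity of the
complex sphere, the motion splits into a fast motion on a hyperelliptic curve
and a slow motion along the quadric at infinity. Integrability forces the
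holonomies of the loops of this curve to commute. At each order in the distance
to infinity, this gives an Ostrowski relation of the kind met in
\cite[Lemma~2]{DM2}. The curve depends on two parameters, and for this reason
all the relations that we need can be tested by hand.

The potentials of Line~2 are due to Wojciechowski \cite{Woj} and
Bogoyavlenskii \cite{Bog}; see \cite{Moser} for the Neumann problem and
\cite{BKM} for the reduction of the degree $-2$ to the sphere. As far as we
know, it had not been shown that the table is complete, even on $S^2$. The
known results on homogeneous potentials, such as the Morales--Ramis table
\cite{MR}, Przybylska's finiteness theorem \cite{Prz} and Combot's
classification in degree $-1$ \cite{Com}, rest on Darboux points and concern
other degrees. The closest analogues of Theorem~\ref{th:poly} are the theorem
of Kozlov and Treshchev on trigonometric polynomial potentials on tori
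\cite{KT}, and the work of Bialy and Mironov \cite{BM} and of Glutsyuk
\cite{Glu} on polynomially integrable billiards, where the isotropic conic also
plays a central part. The use of commuting holonomies comes from Ziglin
\cite{Zig} and from Morales-Ruiz, Ramis and Sim\'o \cite{MRS}. Yagasaki
\cite{Yag} applied it to integrals over complex loops in systems with a small
parameter. The coordinates of Section~\ref{sec:scaling} are those of Fefferman
and Graham \cite{FG}.

Section~2 presents the systems and their form near infinity. Section~3
contains the tools: a test for Ostrowski relations, and the holonomy argument
which produces them. Section~4 proves that integrability implies separation.
Section~5 derives the classification of polynomial potentials, and Section~6
discusses the degree four.

\section{From the sphere to a curve at infinity}

\subsection{The systems under study}

Let $\ip{\cdot}{\cdot}$ be the standard bilinear form on $\C^{n+1}$, with
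$n\geqslant2$, and write $|x|^2=\ip xx$. We set
\[
 Q=\{|x|^2=1\},\qquad \cC=\{|x|^2=0\}.
\]
The cone $\cC$ is irreducible and normal. For a rational function $V$ on $Q$
we consider on $T^*Q$ the Hamiltonian
\[
 H=\tfrac12\bigl(|p|^2+V(x)\bigr),\qquad\text{and we set}\quad h=-2H .
\]
The factor $\frac12$ in front of $V$ only simplifies the formulae. We say that
$V$ is \emph{integrable} if there are $n$ independent rational functions on
$T^*Q$, in involution, one of which is $H$.

The \emph{degree} $d$ of $V$ is the order of its pole along the quadric at
infinity of $Q$. If $y\to0$ and $yx$ tends to a generic point $X\in\cC$, then
$y^dV(x)\to V_d(X)$. Here $V_d$ is a non-zero rational function on $\cC$,
homogeneous of degree $d$, which we call the \emph{leading term} of $V$. When
$V$ is a polynomial, $d$ is the least degree of a polynomial which represents
it on $Q$, and $V_d$ is the restriction to $\cC$ of the top part of that
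polynomial. \textbf{We always assume that $d\geqslant1$.}

\begin{remark}\label{rem:smooth}
Let $V$ be a real polynomial, and let $F=\sum F_j$ be a smooth first integral
on $T^*S^n$, a finite sum with $F_j$ polynomial and homogeneous of degree $j$
in the momenta. Then $F$ is a polynomial in $(x,p)$. Indeed,
$\{|p|^2,F_j\}=-\{V,F_{j+2}\}$. The operator $\{|p|^2,\cdot\}$ commutes with
$SO(n+1)$. In each degree its kernel, the space of Killing tensors, has finite
dimension. By descending induction, the $SO(n+1)$-translates of each $F_j$ span
a space of finite dimension, and so $F_j$ is a polynomial.
\end{remark}

\subsection{The known integrable potentials}\label{sec:known}

\begin{proposition}\label{prop:known}
All the potentials of Table~\ref{tab:list} are integrable.
\end{proposition}

\begin{proof}
Consider Line~1. If $|v|^2\neq0$, take $v$ along the last axis. Then the
functions $\sum_{i<j\leqslant m}(x_ip_j-x_jp_i)^2$, for $2\leqslant m\leqslant
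n$, form with $H$ a complete set in involution. If $|v|^2=0$, use instead the
functions $\ip vx\ip wp-\ip wx\ip vp$, where $w$ runs through a basis of
$v^\perp/\C v$.

Consider Line~2, and assume first that $\chi(u)=\det(u-A)$ has simple roots.
The sphero-conical coordinates $u_1,\dots,u_n$ are defined by
\[
 \ip{(u-A)^{-1}x}{x}=\chi(u)^{-1}\prod_{i}(u-u_i).
\]
Expand the inverse of this identity at $u=\infty$. We find that each $U_j$ is a
linear combination of the complete symmetric polynomials in the $u_i$, which
are the sums $\sum_iu_i^{m+n-1}/\prod_{l\neq i}(u_i-u_l)$. Hence, for some
polynomial $\varphi$,
\[
 2H=\sum_{i=1}^n\frac{-4\chi(u_i)p_{u_i}^2+\varphi(u_i)}
 {\prod_{l\neq i}(u_i-u_l)} .
\]
Let $\cP$ be the polynomial of degree less than $n$ such that
\begin{equation}\label{eq:stackel}
 \cP(u_i)=-4\chi(u_i)p_{u_i}^2+\varphi(u_i),\qquad 1\leqslant i\leqslant n .
\end{equation}
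Its leading coefficient is $2H$. By St\"ackel's theorem its coefficients are
independent and in involution. They are symmetric in the pairs $(u_i,p_{u_i})$,
hence rational in $(x,p,A)$.

For an arbitrary $A$, apply this to $A+tB$ with $B$ generic. The $n$ integrals
and $t$ generate a field of transcendence degree $n+1$. By Ziglin's lemma
\cite{Zig}, this field contains $n$ functions which are regular at the generic
point of $t=0$ and whose restrictions to $t=0$ are independent. These
restrictions commute with one another and with $H$, and one of them can be
replaced by $H$.
\end{proof}

\subsection{Coordinates and scaling at infinity}\label{sec:scaling}

Let $(y,s)$, with $s\in\C^{n-1}$, be local coordinates near a generic point at
infinity, the quadric at infinity being $y=0$. Let $(p_y,\xi)$ be the conjugate
momenta. We call these coordinates \emph{adapted} if the relation $h=-2H$ reads
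\begin{equation}\label{eq:R}
 p_y^2=\cR(y)=\sum_{m\geqslant0}\cR_m(y),\qquad
 \cR_0(y)=E+hy^{-2}+y^{-d-2},
\end{equation}
where $E=E(s,\xi)$ is a non-degenerate quadratic form in $\xi$, and each
$y^{-m}\cR_m$ is the sum of a quadratic form in $\xi$ and of multiples of
$hy^{-2}$ and $y^{-d-2}$, with coefficients holomorphic in $s$.

Here is a first system of adapted coordinates. Let $M$ be a small generic piece
of $\{X\in\cC: V_d(X)=1\}$, with coordinates $s$. The tangent space $T_XM$ is a
complement of $\C X$ in $X^\perp$. Hence the metric induced on $M$ is
non-degenerate, and we use it to identify vectors and covectors. The normal
plane of $M$ contains a unique isotropic vector $Y$ with $\ip XY=1$. The
differential $dY$ is orthogonal to $X$ and to $Y$. So $dY=S\,dX$, where $S$ is
a symmetric endomorphism of $TM$. We set
\begin{equation}\label{eq:FG}
 x=\frac Xy+\frac{yY}2,\qquad\text{so that}\quad |x|^2=1,\quad
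 |dx|^2=\frac{|(1+\frac12y^2S)\,dX|^2-dy^2}{y^2}.
\end{equation}
Then $V=y^{-d}(1+w_1(s)y+w_2(s)y^2+\cdots)$ and
$\cR=|(1+\frac12y^2S)^{-1}\xi|^2+y^{-2}(V+h)$. Thus
\begin{equation}\label{eq:R12}
 E=|\xi|^2,\qquad \cR_1=w_1y^{-d-1},\qquad \cR_2=w_2y^{-d}-\kappa y^2,
 \qquad\text{where}\quad\kappa=\ip{S\xi}{\xi}.
\end{equation}

In any adapted coordinates, we introduce a small parameter by the substitution
\begin{equation}\label{eq:scale}
 (y,\ p_y,\ \xi,\ h)\longmapsto
 (\varepsilon y,\ \varepsilon^{-1-d/2}p_y,\ \varepsilon^{-1-d/2}\xi,\
 \varepsilon^{-d}h).
\end{equation}
Take $y$ as the independent variable. Then $(s,\xi)$ obeys Hamilton's equations
with the non-autonomous Hamiltonian $-\varepsilon\cH(y)$, where
\begin{equation}\label{eq:cH}
 p_y=\cH(y)=\Bigl(\sum_{m\geqslant0}\varepsilon^m\cR_m(y)\Bigr)^{1/2}.
\end{equation}
For $\varepsilon=0$ the variables $(s,\xi)$ are frozen, and the trajectory is
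the curve
\[
 \Gamma:\quad z^2=E+hy^{-2}+y^{-d-2},\qquad y\neq0 .
\]
We only consider values of $(E,h)$ such that $Eh\neq0$ and $\cR_0$ has simple
roots. Then $\Gamma$ is smooth and connected. From now on, the bracket of two
functions of $(y,s,\xi,h)$ is taken with respect to $(s,\xi)$.

\section{Tools}

\subsection{Testing Ostrowski relations on $\Gamma$}

For a Laurent polynomial $g(y)$ we have $d(gz)=\partial g\,dy/z$, where
$\partial g=g'\cR_0+\frac12g\cR_0'$. Explicitly,
\begin{equation}\label{eq:partial}
 \partial y^m=mEy^{m-1}+(m-1)hy^{m-3}+\bigl(m-1-\tfrac d2\bigr)y^{m-d-3}.
\end{equation}
Let $f$ be a Laurent polynomial. If all the periods of $f\,dy/z$ vanish, this
form has a primitive which is regular on $\Gamma$ and odd in $z$, and so
$f=\partial g$ for some $g$. We set
\[
 \cN=\C+\partial\,\C[y,y^{-1}] .
\]
Thus $f\in\cN$ if and only if the periods of $f\,dy/z$ are a fixed multiple of
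those of $dy/z$. In the language of \cite{DM2}, the integrals $\int f\,dy/z$
and $\int dy/z$ then satisfy an Ostrowski relation.

\begin{lemma}\label{lem:test}
\leavevmode
\begin{enumerate}
\item The form $dy/z$ has a non-zero period, and $y^j\notin\cN$ for
$-d-2<j<0$.
\item We have $y^2-\frac{d-4}{6E}\,y^{-d}\in\cN$.
\item Let $d\neq4$, and fix $h$. Let $f$ be a Laurent polynomial, independent
of $E$, whose exponents are all greater than $-d-2$. If $f\in\cN$ for all $E$
in a non-empty open set, then $f$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\neq0$ have lowest exponent $m$. If $m\leqslant1$, then by
\eqref{eq:partial} the term $y^{m-d-3}$ occurs in $\partial g$, and
$m-d-3\leqslant-d-2$. So, if all the exponents of $\partial g$ are greater than
$-d-2$, then $g\in y^2\C[y]$. In that case $\partial g$ contains the positive
power $y^{\deg g-1}$. This proves point~1. Point~2 is \eqref{eq:partial} with
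$m=3$.

For point~3, assume that $f$ is not constant, and write $f+c=\partial g$. As
above, $0\neq g\in y^2\C[y]$. Compare the positive powers of $y$, starting from
the highest. We find that the coefficients of $g$ are polynomials in $1/E$, the
leading coefficient being a non-zero multiple of $1/E$. Let $E^{-i}g_*$, with
$i\geqslant1$, be the term of $g$ of highest degree in $1/E$. Write
$\partial=E\,d/dy+\partial_0$. The terms in $E^{-i}$ of the equation show that
$\partial_0g_*$ is constant.

Now $0\neq g_*\in y^2\C[y]$, and the highest exponent of $\partial_0g_*$ is
$\deg g_*-3$. So $g_*$ is a multiple of $y^3+ay^2$ for some $a$, and
\[
 \partial_0(y^3+ay^2)=2h+\bigl(2-\tfrac d2\bigr)y^{-d}
 +a\Bigl(hy^{-1}+\bigl(1-\tfrac d2\bigr)y^{-d-1}\Bigr)
\]
is constant. The coefficient of $y^{-1}$ if $d\geqslant2$, and that of $y^{-2}$
if $d=1$, give $a=0$. Then $d=4$, a contradiction.
\end{proof}

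\subsection{A holonomy argument which produces Ostrowski relations}

In adapted coordinates, and for two independent variables $y$ and $y'$, we set
\[
 \cB_m(y,y')=\sum_{i+j=m}\{\cR_i(y),\cR_j(y')\}.
\]
Note that $\cB_0=0$.

\begin{proposition}\label{prop:hol}
Let $V$ be integrable. Assume that $\cB_j=0$ for $j<m$, and that
\[
 \cB_m(y,y')=f(y')-f(y),
\]
where $f$ is a Laurent polynomial with coefficients depending on $(s,\xi,h)$.
Then $f\in\cN$ for generic $(s,\xi,h)$.
\end{proposition}

\begin{proof}
Fix a generic value of $(s,\xi,h)$, and a point $(y_0,z_0)$ of
$\Gamma^*=\Gamma\setminus\{z=0\}$. Let $\gamma$ be a loop in $\Gamma^*$ based
at this point. For small $\varepsilon$ and nearby values of $(s,\xi,h)$, the
function $\cH$ returns to its initial branch along $\gamma$. Integrating
Hamilton's equations along $\gamma$, we get a germ of canonical map $T_\gamma$
in the variables $(s,\xi)$. It is holomorphic in $(h,\varepsilon)$, and it is
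the identity for $\varepsilon=0$.

By the Magnus expansion \cite{Mag}, the formal logarithm of $T_\gamma$ is the
Hamiltonian vector field of a power series $-\varepsilon\cA_\gamma$. Here
$\cA_\gamma$ is the sum of $\oint_\gamma\cH\,dy$ and, for each $l\geqslant2$,
of $\varepsilon^{l-1}$ times a combination of iterated integrals of brackets of
$\cH(y_1),\dots,\cH(y_l)$. By assumption,
\[
 \{\cH(y),\cH(y')\}=\varepsilon^m\,\frac{f(y')-f(y)}{4zz'}
 +O(\varepsilon^{m+1}).
\]
Therefore $\cA_\gamma=\oint_\gamma\cH\,dy+O(\varepsilon^{m+1})$, and for two
loops $\gamma$ and $\gamma'$ we get
\begin{equation}\label{eq:bracket}
 \{\cA_\gamma,\cA_{\gamma'}\}=\frac{\varepsilon^m}4\left(
 \oint_\gamma\frac{dy}z\oint_{\gamma'}\frac{f\,dy}z-
 \oint_{\gamma'}\frac{dy}z\oint_\gamma\frac{f\,dy}z\right)
 +O(\varepsilon^{m+1}).
\end{equation}

Let $H,F_1,\dots,F_{n-1}$ be the integrals in involution. After the
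substitution \eqref{eq:scale}, each $F_i$ is a meromorphic function of
$(y,s,p_y,\xi,\varepsilon^{1/2})$, also at $\varepsilon=0$. It is single-valued
along $\gamma$. Restrict it to $y=y_0$, $p_y=\cH(y_0)$. We get an element of
the field $\mathcal M((\varepsilon^{1/2}))$, where $\mathcal M$ is the field of
meromorphic germs in $(s,\xi,h)$. This element is fixed by $T_\gamma$, so it is
annihilated by the logarithm of $T_\gamma$. That is, $\{\cA_\gamma,F_i\}=0$.

The hypersurface $y=y_0$ is transverse to the flow in each energy level. Hence
the restricted $F_i$ are $n-1$ independent functions in involution of the
$2n-2$ variables $(s,\xi)$. Their Hamiltonian vector fields span a Lagrangian
subspace over the field $\mathcal M((\varepsilon^{1/2}))$. The vector field of
$\cA_\gamma$ is orthogonal to this subspace, and so belongs to it. The same
holds for $\cA_{\gamma'}$. Consequently $\{\cA_\gamma,\cA_{\gamma'}\}=0$.

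By \eqref{eq:bracket}, and since $dy/z$ has a non-zero period, the periods of
$f\,dy/z$ are a fixed multiple of those of $dy/z$.
\end{proof}

\subsection{Back to the homogeneous potential}

The Hamiltonian of degree $-2$ attached to $V$ is
\[
 \widetilde H=\tfrac12p_r^2+\frac H{r^2},\qquad q=rx .
\]
We call it integrable if it has $n+1$ independent first integrals in
involution, rational in $q$, $r$ and the momenta. We do not require them to
commute with $H$.

\begin{proposition}\label{prop:hom}
The Hamiltonian $\widetilde H$ is integrable if and only if $V$ is integrable.
\end{proposition}

\begin{proof}
If $V$ is integrable, add $\widetilde H$ to its integrals. For the converse,
use the time $\tau$ defined by $d\tau=dt/r^2$. In this time the point of $T^*Q$
follows the flow of $H$. We have $(rp_r)^2=2\widetilde Hr^2+h$, and the
function $\zeta=r/(rp_r+\sqrt h)$ satisfies $d\zeta/d\tau=\sqrt h\,\zeta$.
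Moreover $r$ and $p_r$ are rational in $(\zeta,\widetilde H,\sqrt h)$.

Expand a rational first integral of $\widetilde H$ as $\sum_jF_j\zeta^j$, and
fix a generic value of $\widetilde H$. Then $dF_j/d\tau=-j\sqrt h\,F_j$. Assume
that $F_j\neq0$. Use the coordinates \eqref{eq:FG}, in which
$dy/d\tau=-y^2p_y$, and the substitution \eqref{eq:scale}. For generic
$(s,\xi,h)$, the leading coefficient in $\varepsilon$ of $F_j$ is a non-zero
rational function $G$ on $\Gamma$, and
\[
 \frac{dG}G=j\sqrt h\,\frac{dy}{y^2z}.
\]
Since $d\geqslant1$, the right hand side has no pole on the smooth
compactification of $\Gamma$. So $G$ is constant and $j=0$.

Thus every rational first integral of $\widetilde H$ is a rational function of
$\widetilde H$ and of the point of $T^*Q$, and it commutes with $H$. The
bracket of two such functions is their bracket on $T^*Q$ with $\widetilde H$
held fixed. So a complete set in involution for $\widetilde H$ gives, for a
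generic value of $\widetilde H$, a complete set for $H$.
\end{proof}

\section{Reducing integrability to separation}

\subsection{The first two orders}

\begin{proposition}\label{prop:two}
If $V$ is integrable then, in the coordinates \eqref{eq:FG}, the function $w_1$
is constant and
\begin{equation}\label{eq:killing}
 \{E,\ 6Ew_2-(d-4)\kappa\}=0 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:R12}, Proposition~\ref{prop:hol} applies with $m=1$ and
$f=\{E,w_1\}y^{-d-1}$. By point~1 of Lemma~\ref{lem:test} we get
$\{E,w_1\}=0$, so $w_1$ is constant. Then $\cB_1=0$, and the proposition
applies with $m=2$ and
\[
 f=\{E,w_2\}y^{-d}-\{E,\kappa\}y^2 .
\]
By point~2 of the lemma,
$\bigl(\{E,w_2\}-\frac{d-4}{6E}\{E,\kappa\}\bigr)y^{-d}\in\cN$. By point~1, the
coefficient of $y^{-d}$ vanishes.
\end{proof}

\subsection{Getting the leading term}

\begin{theorem}\label{th:lead}
Let $V$ be an integrable rational potential of degree $d\neq4$. Then there is a
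symmetric matrix $A$ such that, on an open subset of $\cC$,
\begin{equation}\label{eq:lead}
 V_d=\ip{AX}{X}^{d/2}.
\end{equation}
\end{theorem}

\begin{proof}[Proof for $n\geqslant3$]
Let $\Phi=V_d^{2/d}$ be the branch which equals $1$ on $M$. It is homogeneous
of degree two. The geodesics of $M$ satisfy
\[
 \ddot X=-\ip{S\dot X}{\dot X}\,X-|\dot X|^2\,Y .
\]
Since $d\neq4$, equation \eqref{eq:killing} restricted to $E=0$ shows that
$\kappa=\ip{S\dot X}{\dot X}$ is constant along each isotropic geodesic. Take
such a geodesic, with initial point $X_0$ and initial velocity $e$. It solves
$\ddot X=-\kappa X$, so it is an arc of the curve
\[
 \{\alpha X_0+\beta e:\ \alpha^2+\kappa\beta^2=1\}.
\]
By homogeneity, $\Phi(\alpha X_0+\beta e)=\alpha^2+\kappa\beta^2$. Every plane
contained in $\cC$ and passing through $X_0$ is obtained in this way. So $\Phi$
is a quadratic form on each such plane.

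Write the quadratic form of $\C^{n+1}$ as $x_+x_-+|x'|^2$, and set
\[
 \psi(\sigma)=\Phi(1,\sigma,-|\sigma|^2),\qquad\sigma\in\C^{n-1}.
\]
An isotropic line of $\C^{n-1}$ is sent to a line which spans a plane contained
in $\cC$. Hence the cubic form $\psi'''(e,e,e)$ vanishes when $|e|^2=0$. As
$n-1\geqslant2$, it is divisible by $|e|^2$. In terms of partial derivatives,
\[
 \psi_{ijk}=\delta_{ij}\omega_k+\delta_{ik}\omega_j+\delta_{jk}\omega_i
\]
for some functions $\omega_i$. Let $i\neq l$. Computing $\psi_{iiil}$ in two
ways gives $3\partial_l\omega_i=\partial_i\omega_l$. Exchanging $i$ and $l$, we
see that both sides vanish. Computing $\psi_{iill}$ in two ways gives
$\partial_i\omega_i=\partial_l\omega_l$. So $\omega=c\sigma+b$, where the
number $c$ and the vector $b$ are constant. Therefore
\[
 \psi-\tfrac c8|\sigma|^4-\tfrac12|\sigma|^2\ip b\sigma
\]
is a polynomial of degree at most two. This means that $\psi$ is a quadratic
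form in $(1,\sigma,|\sigma|^2)$, which is \eqref{eq:lead}.
\end{proof}

\begin{proof}[Proof for $n=2$]
Now $M$ has no isotropic directions, and we use other coordinates. We
parametrise $Q$ by
\[
 x=\frac{(1-ab,\ \mathrm i(1+ab),\ a+b)}{a-b},\qquad\text{so that}\quad
 |dx|^2=\frac{4\,da\,db}{(a-b)^2}.
\]
Then $V=(a-b)^{-d}(P(a)+O(a-b))$, where
\begin{equation}\label{eq:P}
 P(a)=V_d(1-a^2,\ \mathrm i(1+a^2),\ 2a).
\end{equation}
Near a generic point, let $\phi$ be a solution of $(2\phi')^d=P(\phi)$, and set
$a=\phi(s+y)$ and $b=\phi(s-y)$. We get
\[
 |dx|^2=\rho\,(ds^2-dy^2),\qquad \rho=y^{-2}(1+O(y^2)),\qquad
 V=y^{-d}(1+O(y)).
\]
So $\cR=\xi^2+\rho\,(V+h)$. These coordinates are adapted, with $E=\xi^2$.

Assume that $\partial_s\partial_y\cR\neq0$, and let $m\geqslant1$ be minimal
with $\partial_s\partial_y\cR_m\neq0$. Up to sign,
\[
 \cB_j(y,y')=2\xi\bigl(\partial_s\cR_j(y')-\partial_s\cR_j(y)\bigr)
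 \qquad\text{for all }j.
\]
Proposition~\ref{prop:hol} gives $\partial_s\cR_m\in\cN$. This Laurent
polynomial does not depend on $E$, and its exponents are greater than $-d-2$.
By point~3 of Lemma~\ref{lem:test} it does not depend on $y$, a contradiction.
Hence $\partial_s\partial_y\cR=0$, and in particular
$\partial_s\partial_y\rho=0$.

Let $R=\frac14P^{2/d}$, so that $\phi'^2=R(\phi)$ and
$\rho=4\sqrt{R(a)R(b)}/(a-b)^2$. The equation $\partial_s\partial_y\rho=0$
reads $(\sqrt{R(a)}\,\partial_a)^2\rho=(\sqrt{R(b)}\,\partial_b)^2\rho$, that
is,
\[
 (a-b)^2\bigl(R''(a)-R''(b)\bigr)-6(a-b)\bigl(R'(a)+R'(b)\bigr)
 +12\bigl(R(a)-R(b)\bigr)=0 .
\]
The left hand side is $\frac1{60}(a-b)^5R^{(5)}(b)+O((a-b)^6)$. So $R$ is a
polynomial of degree at most four. Every such polynomial is a quadratic form in
$(1-a^2,\mathrm i(1+a^2),2a)$, and \eqref{eq:lead} follows.
\end{proof}

\subsection{Getting the separation}\label{sec:sep}

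In this subsection $d\geqslant1$ is arbitrary, and we assume \eqref{eq:lead}.
So $M$ is a piece of $\{X\in\cC:\ip{AX}{X}=1\}$. We use a third system of
coordinates, given by
\begin{equation}\label{eq:conical}
 x=y^{-1}(1+y^2A)^{1/2}X,\qquad X\in M .
\end{equation}
Clearly $|x|^2=1$. Moreover $u=-y^{-2}$ is a root of $\ip{(u-A)^{-1}x}{x}=0$.
So $u$ is the sphero-conical variable which is large near infinity, and this
makes sense for any $A$, diagonalisable or not.

Let $L$ be the endomorphism of $TM$ defined by $\ip{Le}{e'}=\ip{Ae}{e'}$, and
set
\[
 \Delta(y)=\ip{A(1+y^2A)^{-1}X}{X},\qquad K(y)=\Delta(y)\,(1+y^2L)^{-1}.
\]
Both are $1+O(y^2)$, and the operators $K(y)$ commute with one another. From
$\partial_yx=-y^{-2}(1+y^2A)^{-1/2}X$ we get
\[
 |dx|^2=\frac{\ip{(1+y^2L)\,dX}{dX}-\Delta\,dy^2}{y^2},\qquad
 \cR(y)=\ip{K(y)\xi}{\xi}+y^{-2}\Delta\,(V+h).
\]
These coordinates are adapted. For any potential $U$, we consider the following
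Laurent series in $y$, whose coefficients are vector fields on $M$:
\[
 \theta_U(y)=K(y)^{-1}\,\nabla_M\bigl(y^{-2}\Delta\,U\bigr).
\]
It depends linearly on $U$.

\begin{lemma}\label{lem:theta}
\leavevmode
\begin{enumerate}
\item Up to sign,
$\{\cR(y),\cR(y')\}=2\ip{\xi}{K(y)K(y')(\theta_V(y')-\theta_V(y))}$.
\item The series $\theta_{U_j}$ does not depend on $y$, for any $j\geqslant0$.
\item If $\ip{Ax}{x}=\ip vx^2$, then $\theta_U=0$ for every function $U$ of
$\ip vx$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $V$ for a moment by $cU_j$, with $c$ arbitrary, and assume that $A$ has
distinct eigenvalues. The coordinates $(y,s)$ and $(u_1,\dots,u_n)$, with
$u_1=u$, are both orthogonal to the levels of $u$. So $u_2,\dots,u_n$ are
functions of $s$ alone. Equations \eqref{eq:stackel} for $i\geqslant2$ express
the coefficients of $\cP$ as functions of $(s,\xi,h)$, and these functions
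commute. The equation for $i=1$ shows that $\cR(y)$ is an affine combination of
them, with coefficients depending only on $y$. Hence
$\{\cR(y),\cR(y')\}=0$. By continuity, this identity holds for every $A$.

Taking $c=0$, we see that for a general $V$ only the terms of the bracket which
involve $V$ survive. They are given by the formula of point~1. Taking $c=1$, we
get point~2. In point~3, $\ip vX^2=1$ on $M$, so $\ip vx$ and $\Delta$ are
functions of $y$ alone.
\end{proof}

\begin{theorem}\label{th:sep}
Let $V$ be an integrable rational potential which satisfies \eqref{eq:lead}.
\begin{enumerate}
\item The series $\theta_V$ contains no negative power of $y$.
\item If $d\neq4$, in which case \eqref{eq:lead} always holds, the
sphero-conical variable $u$ separates: $\{\cR(y),\cR(y')\}=0$ for all $y$ and
$y'$. For each small $y_0\neq0$, the function $\cR(y_0)$, with $h$ replaced by
$-2H$, is a first integral near the point at infinity. It is quadratic in the
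momenta and independent of $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $\theta_V$ depends on $y$, and let $\theta_jy^j$ be its lowest
non-zero term with $j\neq0$. Since $V=y^{-d}(1+O(y))$, we have $j>-d-2$. By
point~1 of Lemma~\ref{lem:theta}, the first non-zero $\cB_m$ has $m=j+d+2$, and
it equals $\pm2\ip{\xi}{\theta_j}(y'^j-y^j)$. By Proposition~\ref{prop:hol},
$y^j\in\cN$ for generic $(E,h)$. Point~1 of Lemma~\ref{lem:test} gives $j>0$,
and point~3 gives $d=4$.

This proves the first claim, and shows that for $d\neq4$ all the brackets
vanish. Then $\cR(y_0)$ commutes with the non-autonomous Hamiltonian
$-\sqrt{\cR(y)}$, so it is conserved. It is independent of $H$ because it
depends on $\xi$ when $h$ is fixed.
\end{proof}

When $A$ has distinct eigenvalues, the kinetic parts of these integrals are
those of Section~\ref{sec:known}. They then provide, with $H$, a complete set
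of quadratic first integrals.

\section{The classification of polynomial potentials}

\begin{theorem}\label{th:poly}
Let $V$ be a polynomial potential of degree $d$ on the complex sphere of
dimension $n\geqslant2$. Assume that $d\neq4$, or else that $d=4$ and $V_4$ is
the square of a quadratic form on $\cC$. The following are equivalent.
\begin{enumerate}
\item The potential $V$ is integrable.
\item The homogeneous potential $r^{-2}V(q/r)$ is integrable.
\item The potential $V$ belongs to Table~\ref{tab:list}.
\end{enumerate}
If $V$ is real, the data $v$, $f$, $A$, $c_j$ can be taken real.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:known} and~\ref{prop:hom}, it remains to prove that
1 implies~3. By Theorem~\ref{th:lead} or by assumption, \eqref{eq:lead} holds.
Write $\Phi=\ip{AX}{X}$. We define a vector space $\mathcal F$ of potentials of
the table as follows.
\begin{itemize}
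\item If $\Phi=\ip vX^2$ on $\cC$ for some $v$, we choose $A$ so that
$\ip{Ax}{x}=\ip vx^2$, and $\mathcal F$ is the space of polynomials in
$\ip vx$.
\item Otherwise, $\mathcal F$ is the span of the $U_j$. By \eqref{eq:U}, the
leading term of $U_j$ is $\Phi^j$.
\end{itemize}
In the second case no odd power of $\sqrt\Phi$ is rational on $\cC$. Indeed
$\sqrt\Phi$ would then be rational, hence regular since $\cC$ is normal, hence
a linear form. So in both cases, whenever $\Phi^{m/2}$ is a polynomial on
$\cC$, it is up to sign the leading term of an element of $\mathcal F$.

Choose $V^\circ\in\mathcal F$ such that the degree $m$ of $U=V-V^\circ$ is as
small as possible, and assume that $m\geqslant1$. By Theorem~\ref{th:sep} and
Lemma~\ref{lem:theta}, the series $\theta_U=\theta_V-\theta_{V^\circ}$ has no
negative power of $y$. On the other hand, if $w$ is the restriction to $M$ of
the leading term of $U$, then
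\[
 \theta_U=y^{-m-2}\,\nabla_Mw+O(y^{-m-1}).
\]
So $w$ is constant, and the leading term of $U$ is a multiple of $\Phi^{m/2}$.
We can then lower the degree of $U$ by subtracting an element of $\mathcal F$,
a contradiction. Hence $U$ is constant and $V\in\mathcal F$.

If $V$ is real, then $\Phi^d=V_d^2$ is real on $\cC$, so $\Phi$ is a constant
multiple of a real form. Multiplying $A$ or $v$ by a constant does not change
$\mathcal F$. So we may take them real, and then take the real parts of the
coefficients.
\end{proof}

For example, let $v\neq0$. The Neumann problem in a uniform field,
$V=\ip{Ax}{x}+\ip vx$, is integrable if and only if $\ip{Ax}{x}$ is a linear
combination of $|x|^2$ and $\ip vx^2$.

\section{Considerations about the degree four}

For $d=4$ the term $\kappa$ disappears from \eqref{eq:killing}. What is left is
still a strong condition.

\begin{theorem}\label{th:four}
Let $V$ be an integrable polynomial potential of degree four. Let $W$ be the
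homogeneous quartic on $\C^{n+1}$ which agrees on $Q$ with the even part of
$V$.
\begin{enumerate}
\item Either $V$ belongs to Table~\ref{tab:list}, or $|x|^2$ divides
$|\nabla W|^2$.
\item If $n=2$ and $V$ is real, then $V$ belongs to Table~\ref{tab:list}.
\end{enumerate}
\end{theorem}

\begin{proof}
1. In the coordinates \eqref{eq:FG}, the odd part of $V$ only contributes odd
powers of $y$. So $w_2=\frac12\ip{\nabla W(X)}{Y}$. The vector $\nabla W(X)$ is
normal to $M$, and $\ip{\nabla W(X)}{X}=4$. Hence $\nabla W(X)=2w_2X+4Y$, and
$|\nabla W|^2=16w_2$ on $M$. By Proposition~\ref{prop:two}, $w_2$ is constant.
By homogeneity,
\[
 |\nabla W|^2=16\,w_2\,W^{3/2}
\]
on an open subset of $\cC$. If $w_2=0$, then $|x|^2$ divides $|\nabla W|^2$.
Otherwise $\sqrt W$ is rational on $\cC$. By normality it is a quadratic form,
and Theorem~\ref{th:poly} applies.

2. We may assume that $|\nabla W|^2$ vanishes on $\cC$. Let $X\neq0$ be a zero
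of $W$ on $\cC$. Then $\nabla W(X)$ is isotropic and orthogonal to $X$. In
$\C^3$ this forces it to be a multiple of $X$, so that $dW$ vanishes on
$T_X\cC=X^\perp$. Hence all the zeros of $W$ on the conic $\mathbb P\cC$ are
multiple. Their multiplicities add up to eight. Complex conjugation preserves
them, and it has no fixed point on the conic. So they are $(2,2,2,2)$ or
$(4,4)$. The polynomial \eqref{eq:P} is therefore the square of a polynomial of
degree at most four, and $V_4$ is the square of a quadratic form on $\cC$.
Again Theorem~\ref{th:poly} applies.
\end{proof}

\begin{corollary}\label{cor:S2}
Let $V$ be a real polynomial potential on $S^2$, of any degree. Assume that
there is a second first integral, which is either rational, or smooth and
polynomial in the momenta. Then $V$ is axially symmetric or belongs to Line~2
of Table~\ref{tab:list}. In particular, there is a second first integral of
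degree one or two in the momenta.
\end{corollary}

\begin{proof}
Apply Remark~\ref{rem:smooth} and Theorems~\ref{th:poly} and~\ref{th:four}. The
real matrix $A$ of Line~2 either has a multiple eigenvalue, and then $V$ is
axially symmetric, or has distinct eigenvalues, and then \eqref{eq:stackel}
gives a quadratic integral.
\end{proof}

\begin{remark}
The second alternative in point~1 of Theorem~\ref{th:four} does occur. Let
$(\gamma_1,\gamma_2,\gamma_3)$ be the Hopf map $S^3\to S^2$, and let
$V=\sum a_i\gamma_i^2$ with distinct $a_i$. This is a spherical top in a
quadratic field, which is one of the integrable cases of Clebsch \cite{Cle}.
Here $\mathbb P\cC=\mathbb P^1\times\mathbb P^1$, and $V_4$ is the product of a
quartic with simple roots on one factor by the square of a quadratic on the
other. It is not a square, so $V$ is not in the table. Thus the restriction on
the degree cannot be removed from Theorems~\ref{th:lead} and~\ref{th:poly}. We
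do not know whether every even quartic such that $|x|^2$ divides $|\nabla W|^2$
is integrable.
\end{remark}

\end{document}
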